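\documentclass[12pt]{amsart}
\usepackage[a4paper,width=160mm,height=245mm,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\parskip=\smallskipamount
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Analytic cycles in $q$-complete manifolds]
{A short proof of the top degree Hodge conjecture for $q$-complete manifolds}
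\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forstneri\v c, Smrekar and Sukhov that
integral cohomology classes of even degree $n+q-1$ on an $n$-dimensional
$q$-complete manifold, $q<n$, are dual to analytic cycles. One explicit map built
from Jacobi's theta function replaces the peak function constructions behind the
original proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed complex subvariety of dimension $p$ in a complex manifold of dimension $n$
has a fundamental class, which determines by duality an integral cohomology class of
degree $2(n-p)$. So does every {\em analytic cycle}, that is, every locally finite
integral combination of such subvarieties. The Hodge problem asks which classes arise
in this way. For Stein manifolds it was studied by means of vector bundles in
\cite{AH,Buh,CG}. Forstneri\v c, Smrekar and Sukhov \cite{FSS} solved it in the top
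degree for $q$-complete manifolds. The purpose of this paper is to give a simpler
proof of their main result \cite[Theorem 1.1]{FSS}.

\begin{theorem}\label{th:1}
Let $M$ be a compact $q$-complete domain in a complex manifold $X$ of dimension $n>1$,
where $1\le q\le n-1$ and $n+q-1=2k$ is even. Then each class in $H^{2k}(M;\Z)$ is the
Poincar\'e dual of an analytic cycle $\sum_j n_jZ_j$ of dimension $p=n-k$ whose
components $Z_j$ are embedded complex submanifolds of $M$ (immersed with normal
crossings if $q=1$) with smooth boundaries $\partial Z_j\subset\partial M$.
\end{theorem}

Here a smooth real function $\rho$ is called {\em $q$-convex} if its Levi form $L_\rho$
has at least $n-q+1$ positive eigenvalues at each point. A compact domain $M$ is
{\em $q$-complete} if $M=\{\rho\le0\}$ for a $q$-convex function $\rho$ defined near $M$
with $d\rho\ne0$ on $\partial M=\{\rho=0\}$. A manifold without boundary is
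{\em $q$-complete} if it has a $q$-convex exhaustion function. Note that
\[
        2p=n-q+1,\qquad 2\le 2p\le n,
\]
and that $2p=n$ precisely when $q=1$.

The proof also gives the two versions of the theorem in which the components are
parametrized by the open unit ball $\B\subset\C^p$ or by its closure $\cB$.

\begin{theorem}\label{th:2}
In the situation of Theorem \ref{th:1}, let $A\subset M$ be a collar of $\partial M$.
Then the group $H^{2k}(M;\Z)\cong H_{2p}(M,A;\Z)$ is generated by holomorphic embeddings
$(\cB,\partial\B)\to(M,A)$ (immersions with normal crossings if $q=1$).
\end{theorem}

\begin{theorem}\label{th:3}
Let $X$ be a $q$-complete manifold of dimension $n$, with $n,q,k,p$ as above. Then each
class in $H^{2k}(X;\Z)$ is the Poincar\'e dual of a locally finite cycle $\sum_jn_jZ_j$,
where each $Z_j$ is the image of a proper holomorphic embedding $\B\to X$ (a proper
immersion with normal crossings if $q=1$).
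\end{theorem}

These correspond to Theorems 1.2 and 1.4 in \cite{FSS}. The latter is stated there for
the inverse limit of the cohomology groups of compact subdomains, which is a quotient
of $H^{2k}(X;\Z)$.

We follow the plan of \cite{FSS}: place a small holomorphic ball at each critical point
of $\rho$ and raise its boundary to higher levels of $\rho$. The difficulty lies in
raising the boundary, for which \cite{FSS} invokes the main theorem of Drinovec
Drnov\v sek and Forstneri\v c \cite{DF2010}. That theorem rests on Dor's construction
with functions peaking along Legendrian submanifolds \cite{Dor} (see also
\cite{Hakim,Sten}), on the gluing of sprays over Cartan pairs \cite{DF2007}, and on a
normal form for $q$-convex critical points. The approximation theorem of \cite{DF2008}
and the transversality theorem of \cite{KZ} are also used in \cite{FSS}.

None of these results is used here. Apart from textbook material we quote only a
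classical estimate for the $\dbar$-equation on the ball (Theorem \ref{th:dbar}). The
theorem of \cite{DF2010} covers all strongly pseudoconvex source domains, but the ball is
all that the Hodge problem requires, and there are two main simplifications.

First, a formula replaces the peak functions. A product of theta functions gives bounded
holomorphic maps $g_N\colon\B\to\C^p$ which tend to zero inside $\B$ and are bounded
away from zero, uniformly in $N$, along a whole hemisphere (Lemma \ref{lem:theta}).
Both bounds come from periodicity, so no sums of peaks have to be estimated.

Second, the product of $g_N$ with any smooth matrix function is almost holomorphic.
We can therefore cut off $g_N$ and turn it in any direction, and a single correction
deforms the entire part of the ball lying over a chart of $X$
(Proposition \ref{prop:push}). This part need not be small or pseudoconvex, so no Cartan
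pairs appear.

In addition, the ordinary Morse lemma is enough to cross a critical level, and the
topological part reduces to the exact sequence of a triple.

Several ideas in the proof are borrowed. Using translates of a theta function to avoid
common zeros is a classical device from the theory of abelian varieties (see
\cite{Mumford}). For $p=1$ our deformation is a form of the Riemann--Hilbert method of
Forstneri\v c and Globevnik \cite{FG}. The linear step in Proposition \ref{prop:push} is
the mechanism behind the compactness of Hankel-type operators found by Cole and Gamelin
\cite{ColeGamelin}. The nonlinear step is a stripped-down gluing of sprays \cite{DF2007},
done with the implicit function theorem as in \cite[Lemma 3.2]{F2007}. The idea of
crossing a critical level with an auxiliary function is from \cite[Lemma 6.7]{F2003} and
\cite[Lemma 3.1]{DF2010}.

\section{Topological preliminaries}\label{sec:top}

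Unless stated otherwise, $X$ is a complex manifold of dimension $n$ with a $q$-convex
Morse exhaustion function $\rho$ whose critical points lie on distinct levels. Every
$q$-convex exhaustion function has a small perturbation of this kind. We write
$X_{\rho>a}=\{x\in X:\rho(x)>a\}$, and likewise for other inequalities. We fix a complete
Riemannian distance $\dist$ on $X$. Homology has integer coefficients, and a map
$(\cB,\partial\B)\to(Y,Y')$ is identified with its class in $H_{2p}(Y,Y')$.

\begin{lemma}\label{lem:birth}
For every critical point $x_0$ of $\rho$ there is a complex linear embedding $f$ of
$\cB$ into a holomorphic chart centered at $x_0$ with the following property. If
$a<\rho(x_0)<b$, there is no other critical value in $[a,b]$, and $b$ is close enough to
$\rho(x_0)$, then $f$ maps $(\cB,\partial\B)$ to $(X_{\rho>a},X_{\rho>b})$ and generates
$H_{2p}(X_{\rho>a},X_{\rho>b})$. Moreover, the Morse index of $x_0$ is at most $2n-2p$.
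\end{lemma}

\begin{proof}
In holomorphic coordinates, $\rho(w)=\rho(x_0)+\re Q(w)+L_\rho(w)+o(|w|^2)$, where $Q$ is
a complex quadratic form and $L_\rho$ is positive on a subspace of dimension $2p$.
A complex quadratic form on $\C^{2p}$ vanishes on some $p$-dimensional subspace, as one
sees by writing it as a sum of squares. Let $f$ parametrize a small ball in such a
subspace. The real Hessian of $\rho$ is positive there, which gives the bound on the
index, and $\rho\circ f>\rho(x_0)$ on $\cB\setminus\{0\}$. We take
$b<\min_{\partial\B}\rho\circ f$.

Choose smooth Morse coordinates $(x',x'')$ with $\rho=\rho(x_0)-|x'|^2+|x''|^2$. By Morse
theory for $-\rho$ \cite[\S3]{Milnor}, the space $X_{\rho>a}$ is obtained from
$X_{\rho>b}$, up to homotopy, by attaching a disc in $\{x'=0\}$. If this disc has
dimension $>2p$, the group in question is zero. Otherwise it has dimension $2p$ and
generates the group. In that case write $f=(f',f'')$. The homotopy $(tf',f'')$,
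$0\le t\le1$, joins $f$ to $(0,f'')$ through maps of pairs. The map $f''$ vanishes only
at $0$, and its differential there is invertible by the positivity of the Hessian.
Hence $f''$ has degree $\pm1$.
\end{proof}

Choose regular values $c_0<c_1<\cdots$ tending to $+\infty$, with $c_0<\min\rho$, such
that each interval $(c_{j-1},c_j)$ contains at most one critical value. Let $J$ be the
set of those $j$ for which it contains one. For $j\in J$ we take $c_j$ so close to that
value that Lemma \ref{lem:birth} applies. Any prescribed regular value greater than
$\min\rho$ can be included among the $c_j$. Put $Y_j=X_{\rho>c_j}$, so $Y_0=X$. The group
$H_{2p}(Y_{j-1},Y_j)$ vanishes for $j\notin J$, and for $j\in J$ it is generated by a
linear ball $f_j$ from Lemma \ref{lem:birth}.

\begin{defn}
Let $0<r<1$ and $\epsilon>0$. A continuous map $\tilde f\colon\cB\to X$ is an
{\em $(r,\epsilon)$-modification} of $f\colon\cB\to X$ (with respect to $\rho$) if
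\begin{equation}\label{eq:mod}
        \dist(\tilde f,f)<\epsilon\ \text{ on } r\cB,\qquad
        \rho\circ\tilde f>\rho\circ f-\epsilon\ \text{ on }\cB.
\end{equation}
\end{defn}

Under successive modifications with the same $r$, the numbers $\epsilon$ add up.

\begin{lemma}\label{lem:gen}
For each $j\in J$ there are $r$ and $\epsilon$ such that every
$(r,\epsilon)$-modification $\tilde f_j$ of $f_j$ maps $(\cB,\cB\setminus r\B)$ to
$(Y_{j-1},Y_j)$ and generates $H_{2p}(Y_{j-1},Y_j)$. If such modifications satisfy
$\tilde f_j(\partial\B)\subset Y_m$ for all $j\in J$ with $j\le m$, then they generate
$H_{2p}(X,Y_m)$.
\end{lemma}

\begin{proof}
Choose $r$ with $f_j(\cB\setminus r\B)\subset Y_j$. For small $\epsilon$ the second
condition in \eqref{eq:mod} gives the stated inclusions. The classes of $f_j$ and
$\tilde f_j$ are then those of their restrictions to $r\cB$, which are homotopic as maps
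of pairs by the first condition. For the last claim, the exact sequence
\[
        H_{2p}(Y_j,Y_m)\longrightarrow H_{2p}(Y_{j-1},Y_m)
        \longrightarrow H_{2p}(Y_{j-1},Y_j)
\]
shows by descending induction on $j=m,\ldots,1$ that the maps $\tilde f_i$ with $i\in J$
and $j\le i\le m$ generate the middle group.
\end{proof}

\section{Analytic and geometric preliminaries}\label{sec:an}

We work with maps that come with a supply of small deformations.

\begin{defn}
A map $f\colon\cB\to X$ is {\em admissible} if $f=F(\cdot,0)$, where $F(z,t)$ is a
holomorphic map from a neighborhood of $\cB\times\{0\}$ in $\C^p\times\C^n$ to $X$ and
$\partial_tF(z,0)$ is invertible for all $z\in\cB$.
\end{defn}

The linear balls $f_j$ are admissible: take $F(z,t)=f_j(z)+t$ in the chart.

We call a holomorphic map {\em generic} on a subset of $\C^p$ if, on that set, it is an
immersion with no triple points and with only transverse double points. If $q>1$, then
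$2p<n$ and a generic map is injective.

\begin{lemma}\label{lem:gp}
Let $E\subset X$ be a smooth disc of real dimension at most $2n-2p$, and let
$\Sigma\subset X$ be a smooth real hypersurface. Every admissible map is a uniform limit
of admissible maps which are generic on $\cB$, are transverse to $\Sigma$, have no double
points on $\Sigma$, and send $\partial\B$ to $X\setminus E$.
\end{lemma}

\begin{proof}
Consider the admissible maps $f_P(z)=F(z,P(z))$, where $P\colon\C^p\to\C^n$ is a small
polynomial map of degree at most $2$. Polynomials of this degree take arbitrary values at
three distinct points and have arbitrary $1$-jets at one point. Since $\partial_tF$ is
invertible, the corresponding values and $1$-jets of $f_P$ depend submersively on $P$. By
the parametric transversality theorem, almost every $f_P$ is transverse to $\Sigma$ and
has transverse double points. It has the other properties for dimension reasons. The
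noninjective $1$-jets form a union of submanifolds of complex codimension at least
$n-p+1>p$. The diagonal of $X^3$ has complex codimension $2n>3p$. The diagonal of
$\Sigma^2$ has real codimension $2n+1>4p$ in $X^2$. Finally, $E$ has real codimension at
least $2p>\dim\partial\B$.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{lem:theta}
There are a constant $\kappa>0$ and holomorphic maps $g_N\colon\B\to\C^p$,
$N=1,2,\ldots$, such that
\begin{equation}\label{eq:g}
        \kappa\,e^{-N\omega}\le|g_N|\le e^{-N\omega},\qquad\text{where }\
        \omega(z)=\frac{\pi}{2}\,\frac{1-|z|^2}{|1+z_p|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Jacobi's function $\vartheta(w)=\sum_{m\in\Z}e^{-\pi m^2+2\pi\I mw}$ satisfies
$\vartheta(w+1)=\vartheta(w)$ and $\vartheta(w+\I)=e^{\pi-2\pi\I w}\vartheta(w)$, and its
zero set is $\frac{1+\I}2+\Z+\I\Z$ (see \cite[Chapter I]{Mumford}). In particular,
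$|\vartheta(w)|e^{-\pi(\im w)^2}$ has the periods $1$ and $\I$. Define
$\Theta\colon\C^{p-1}\to\C^p$ by
\[
        \Theta_j(\zeta)=\prod_{l=1}^{p-1}\vartheta(\zeta_l+j/p),\qquad j=1,\ldots,p.
\]
(For $p=1$ this is the constant $1$.) For each of the $p-1$ variables $\zeta_l$, the
factor $\vartheta(\zeta_l+j/p)$ vanishes for at most one of the $p$ indices $j$. Hence
$\Theta$ has no zeros. The function $|\Theta(\zeta)|e^{-\pi|\im\zeta|^2}$ is thus
positive, continuous and periodic with respect to a full lattice. After multiplying
$\Theta$ by a constant, we may assume that its values lie in $[\kappa,1]$ for some
$\kappa>0$.

For $z\in\B$ put
\[
        \zeta=\frac{(z_1,\ldots,z_{p-1})}{1+z_p},\qquad
        \xi=\frac\pi2\Bigl(\frac{1-z_p}{1+z_p}-\sum_{l=1}^{p-1}\zeta_l^2\Bigr),\qquad
        g_N(z)=e^{-N\xi}\,\Theta\bigl(\sqrt N\zeta\bigr).
\]
Since $\re\frac{1-z_p}{1+z_p}=\frac{1-|z_p|^2}{|1+z_p|^2}$ and
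$\re(\zeta_l^2)+2(\im\zeta_l)^2=|\zeta_l|^2$, we have $\re\xi-\pi|\im\zeta|^2=\omega$.
This gives \eqref{eq:g}.
\end{proof}

We shall use the following estimate. It is a weak form of Krantz's theorem \cite{Krantz}
that Henkin's solution operator maps $L^s$ boundedly to the H\"older space of exponent
$\frac12-\frac{p+1}s$ when $s>2p+2$. For $p=1$ one can take the Cauchy--Green operator.

\begin{theorem}\label{th:dbar}
There are a constant $C$ and a linear operator $T$, defined on the $\dbar$-closed
$(0,1)$-forms $\alpha$ on $\B$ with smooth bounded coefficients, such that
$\dbar T\alpha=\alpha$ and $\sup_\B|T\alpha|\le C\|\alpha\|_{L^{2p+3}(\B)}$.
\end{theorem}

Let $U\subset X$ be a holomorphic chart, identified with an open set in $\C^n$. Let
$\Lambda$ be a smooth complex $n\times p$ matrix function with compact support in $U$
such that $x+\Lambda(x)v\in U$ for all $x\in U$ and $v\in\cB$. We call the map
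$\Phi\colon X\times\cB\to X$ given by
\[
        \Phi(x,v)=x+\Lambda(x)v\ \text{ for } x\in U,\qquad
        \Phi(x,v)=x\ \text{ for }x\notin U
\]
a {\em local push}. Put $S_\pm=\{z\in\partial\B:\pm\re z_p\ge0\}$.

\begin{proposition}\label{prop:push}
Let $f$ be admissible, let $\Phi$ be a local push, and let $S$ be one of the hemispheres
$S_\pm$. Given $0<r<1$ and $\epsilon>0$, there are an admissible map $\tilde f$ and a map
$v\colon\cB\to\cB$ such that
\[
        \dist\bigl(\tilde f,\Phi(f,v)\bigr)<\epsilon\ \text{ on }\cB,\qquad
        |v|<\epsilon\ \text{ on }r\cB,\qquad |v|\ge\kappa/2\ \text{ on }S.
\]
\end{proposition}

\begin{proof}
By the symmetry $z\mapsto-z$ we may assume that $S=S_+$. We shall find a ball
$\Delta\subset\C^n$ around $0$ and, for large $N$, holomorphic maps
$F_N\colon\B\times\Delta\to X$ such that $\partial_tF_N(z,0)$ is invertible for all
$z\in\B$ and
\begin{equation}\label{eq:goal}
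        \sup_\B\,\dist\bigl(F_N(\cdot,0),\Phi(f,g_N)\bigr)\to0\quad\text{as }N\to\infty.
\end{equation}
This suffices. Indeed, $\omega$ has a positive lower bound on $r\cB$, while
$\omega(\lambda z)\le\frac\pi2(1-\lambda^2)$ for $z\in S_+$ and $0<\lambda<1$. So we can
fix a large $N$, then take $\lambda$ close to $1$, and set $\tilde f(z)=F_N(\lambda z,0)$
and $v(z)=g_N(\lambda z)$.

{\em The linear step.} The matrix function $a=\Lambda\circ f$, extended by zero, is smooth
on $\cB$. By \eqref{eq:g} and dominated convergence, the forms
$\dbar(ag_N)=(\dbar a)g_N$ tend to zero in $L^{2p+3}(\B)$. Hence the bounded holomorphic
maps $h_N=ag_N-T\dbar(ag_N)\colon\B\to\C^n$ satisfy
\begin{equation}\label{eq:h}
        \sup_\B|h_N-ag_N|\to0.
\end{equation}

{\em The nonlinear step.} It remains to patch $f+h_N$ over $U$ with $f$ elsewhere. Choose
an open set $U'\Subset U$ and a smooth function $\chi_0$ with compact support in $U'$
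which equals $1$ near $\supp\Lambda$. Put $\chi=\chi_0\circ f$. The open sets
\[
        D_0=\B\setminus f^{-1}(\supp\Lambda),\qquad D_1=\B\cap f^{-1}(U')
\]
cover $\B$. Let $\cH$ be the Banach space of bounded holomorphic maps
$D_0\cap D_1\to\C^n$. For $\psi\in\cH$ the form $\psi\,\dbar\chi$, extended by zero, is
smooth, bounded and $\dbar$-closed on $\B$. Extending the other products by zero as well,
we obtain bounded holomorphic maps
\[
        R_0\psi=\chi\psi-T(\psi\,\dbar\chi)\ \text{ on }D_0,\qquad
        R_1\psi=(\chi-1)\psi-T(\psi\,\dbar\chi)\ \text{ on }D_1.
\]
The linear operators $R_0,R_1$ are bounded in the sup norms, and $R_0\psi-R_1\psi=\psi$
on $D_0\cap D_1$.

Let $F$ be as in the definition of admissibility. For $z\in\overline D_1$ and small $t$
we have $F(z,t)\in U\subset\C^n$. Therefore
\[
        \Psi(t,\psi)=F(\cdot,t+R_0\psi)-F(\cdot,t+R_1\psi)
\]
defines a holomorphic map from a neighborhood of the origin in $\C^n\times\cH$ to $\cH$.
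We have $\Psi(t,0)=0$, and $\partial_\psi\Psi(0,0)$ is multiplication by the matrix
$\partial_tF(\cdot,0)$, which is an automorphism of $\cH$. By the implicit function
theorem, the equation $\Psi(t,\psi)=h$ has a solution $\psi(t,h)$ which is holomorphic
near the origin and satisfies $\psi(t,0)=0$. Thus $\|\psi(t,h)\|=O(\|h\|)$, uniformly for
$t$ in a small ball $\Delta$. Since $a=0$ on $D_0$, \eqref{eq:h} shows that $h_N\to0$ in
$\cH$. Hence $\psi_N(t)=\psi(t,h_N)$ is defined for large $N$ and tends to zero uniformly
on $\Delta$. Set
\[
        F_N(\cdot,t)=
        \begin{cases}
        F\bigl(\cdot,t+R_0\psi_N(t)\bigr)&\text{on }D_0,\\
        F\bigl(\cdot,t+R_1\psi_N(t)\bigr)+h_N&\text{on }D_1.
        \end{cases}
\]
For small $\Delta$ and large $N$ the second expression has values in $U$, because it is
uniformly close to $f+ag_N$, whose values lie in the compact set
$\Phi(\overline{U'}\times\cB)\subset U$. The two expressions agree on $D_0\cap D_1$ since
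$\Psi(t,\psi_N(t))=h_N$. Property \eqref{eq:goal} follows from \eqref{eq:h} and
$\psi_N(0)\to0$. Finally, $\partial_t\psi_N(0)\to0$ by the Cauchy estimates, so
$\partial_tF_N(\cdot,0)$ is everywhere invertible for large $N$.
\end{proof}

The last lemma of this section will take us across critical levels.

\begin{lemma}\label{lem:tau}
Suppose that $0$ is a critical value of $\rho$, and let $\epsilon>0$. There are numbers
$\gamma,\delta,s>0$, a smooth disc $E\subset X$ of real dimension at most $2n-2p$, and a
smooth function $\tau\colon X\to\R$ such that
\begin{itemize}
\item[\rm(a)] $\rho-\epsilon\le\tau\le\rho$,
\item[\rm(b)] $\tau>-\gamma$ on $X_{\rho>-\delta}\setminus E$, and
\item[\rm(c)] $\tau$ is $q$-convex and has no critical points on $X_{-\gamma<\tau\le s}$.
\end{itemize}
\end{lemma}

\begin{proof}
In Morse coordinates at the critical point $x_0$ we have $\rho=|x''|^2-u$ with
$u=|x'|^2$. In a holomorphic chart at $x_0$, fix a $2p$-dimensional complex subspace $V$
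on which $L_\rho$ is positive at $x_0$. Since $u$ has a minimum at $x_0$, its Levi form is
nonnegative there. So there are $\sigma,C,s>0$ such that on
$W=\{|x'|^2\le s,\ |x''|^2\le3s\}$ we have
\[
        L_\rho(v)\ge3\sigma,\quad L_u(v)\ge-\sigma,\quad|\partial u(v)|^2\le Cu
        \qquad(v\in V,\ |v|=1),
\]
and such that $0$ is the only critical value of $\rho$ in $[-s,s]$.

Let $\beta\colon\R\to[0,1]$ be a smooth function which equals $1$ exactly on
$(-\infty,0]$ and vanishes on $[1,\infty)$. Put
\[
        \phi(t)=\int_t^\infty\beta\bigl(\ell^{-1}\log(y/\delta)\bigr)\,dy\quad(t\ge0),
        \qquad\gamma=\phi(0).
\]
As $|t\phi''(t)|\le\ell^{-1}\sup|\beta'|$, we can fix $\ell$ so large that
$|t\phi''(t)|\le\sigma/C$ for every $\delta$. Then choose $\delta$ with
$\delta e^\ell<\min\{\epsilon,s/2\}$. We have $\phi(t)=\gamma-t$ for $t\le\delta$,
$-1<\phi'(t)\le0$ for $t>\delta$, $\phi(t)=0$ for $t\ge\delta e^\ell$, and
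$0\le\phi\le\gamma\le\delta e^\ell$. Let $\chi(x'')\in[0,1]$ be a smooth function which
equals $1$ near $\{|x''|^2\le2s\}$ and is supported in $\{|x''|^2<3s\}$. Define
\[
        \tau=\rho-\chi(x'')\phi(u)\ \text{ on }W,\qquad\tau=\rho\ \text{ off }W,\qquad
        E=\{x''=0,\ u\le\delta\}.
\]
Property (a) is clear, and Lemma \ref{lem:birth} bounds the dimension of $E$. On
$W\cap\{u\le\delta\}$ we have $\tau\ge|x''|^2-\gamma$, and elsewhere
$\tau\ge\rho-\phi(\delta)=\rho+\delta-\gamma$. This gives (b).

Property (c) is clear off the support of $\rho-\tau$. At a point of this support with
$\tau\le s$ we have $|x''|^2\le\tau+u+\gamma\le2s$, so $\tau=|x''|^2-u-\phi(u)$ nearby.
This function is critical only on $E$, where it equals $-\gamma$. For unit vectors
$v\in V$ it satisfies
\[
        L_\tau(v)=L_\rho(v)-\phi'(u)L_u(v)-\phi''(u)|\partial u(v)|^2
        \ge3\sigma-\sigma-\sigma>0.\qedhere
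\]
\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{sec:proofs}

Both theorems follow from Lemma \ref{lem:gen} and the next result, which takes the place
of \cite[Theorem 1.1]{DF2010}.

\begin{theorem}\label{th:lift}
Let $f\colon\cB\to X$ be admissible. For all $b\in\R$, $0<r<1$ and $\epsilon>0$ there is
an admissible $(r,\epsilon)$-modification $\tilde f$ of $f$ with $\rho\circ\tilde f>b$ on
$\partial\B$.
\end{theorem}

\begin{proof}
{\em The noncritical case.} Let $\tau$ be any smooth exhaustion function on $X$ which is
$q$-convex and has no critical points on $X_{a\le\tau\le b}$, where $a<b$, and assume
that $\tau\circ f>a$ on $\partial\B$. We prove the assertion with $\tau$ in place of
$\rho$. Pick $b'>b$ such that the hypotheses on $\tau$ still hold on the compact set
$K=X_{a\le\tau\le b'}$.

Let $x_0\in K$. Taking the Levi polynomial of $\tau$ as the last coordinate, we get a
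holomorphic chart centered at $x_0$ in which
\[
        \tau(w)=\tau(x_0)+\re w_n+L_\tau(w)+o(|w|^2).
\]
The form $L_\tau$ is positive on a subspace of $\{w_n=0\}$ of dimension $2p-1\ge p$, so we
may assume that it is positive on $\C^p=\C^p\times\{0\}$. For $x$ near $x_0$ and
$v\in\C^p$ put
\[
        \Lambda(x)v=v-\frac{\partial\tau_x(v)}{\partial\tau_x(e_n)}\,e_n,
        \qquad e_n=(0,\ldots,0,1).
\]
Then $d\tau_x(\Lambda(x)v)=0$ and $\Lambda(x_0)v=v$. The real Hessian of $\tau$ at $x_0$
is $2L_\tau$, so Taylor's formula gives $\tau(x+\Lambda(x)v)\ge\tau(x)+c|v|^2$ for some
$c>0$, all $x$ near $x_0$ and all small $v$.

By compactness we find finitely many such neighborhoods, with matrices
$\Lambda_1,\ldots,\Lambda_m$ and a common constant $c$, smooth functions
$0\le\chi_i\le1$ with compact support in them, and a number $d>0$ such that every ball of
radius $d$ centered in $K$ lies in one of the sets $\{\chi_i=1\}$. For a sufficiently
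small $\eta>0$ the matrices $\eta\chi_i\Lambda_i$ define local pushes $\Phi_i$ satisfying
\begin{equation}\label{eq:push}
        \dist(\Phi_i(x,v),x)\le\frac{d}{4m}|v|,\qquad
        \tau(\Phi_i(x,v))\ge\tau(x)+c\eta^2\chi_i(x)^2|v|^2
\end{equation}
on $X\times\cB$. The number $\mu=c\eta^2\kappa^2/8$ does not depend on $f$.

A {\em round} consists of $2m$ successive applications of Proposition \ref{prop:push}, one
for each pair $(\Phi_i,S_\pm)$, each applied to the map produced by the previous one. By
\eqref{eq:push}, we can arrange that each application moves every image point by less than
$d/(2m)$ and is an $(r,\epsilon')$-modification with respect to $\tau$, with $\epsilon'$
as small as we like. We take $2m\epsilon'<\min\{\mu,b'-b\}$.

Let $z\in\partial\B$. If $\tau(f(z))>b'$, then the image of $z$ stays in $X_{\tau>b}$
during the round. Otherwise $f(z)\in K$, and the image of $z$ stays in one set
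$\{\chi_i=1\}$ throughout. The application that uses $\Phi_i$ and a hemisphere containing
$z$ raises the value of $\tau$ at this image by at least $2\mu-\epsilon'$, if its error is
small enough. Each of the others lowers it by less than $\epsilon'$. Thus a round either
increases $\min_{\partial\B}\tau\circ f$ by at least $\mu$ or makes it greater than $b$.
At most $1+(b-a)/\mu$ rounds are needed, and for small $\epsilon'$ their result is an
$(r,\epsilon)$-modification of $f$.

{\em The general case.} We may assume that $a_0=\min_{\partial\B}\rho\circ f\le b$, and we
use induction on the number of critical values of $\rho$ in $[a_0,b]$. If there are none,
the noncritical case applies with $\tau=\rho$ and $a$ slightly less than $a_0$. Otherwise,
add a constant to $\rho$ and $b$ so that the smallest one is $0$, and apply Lemma
\ref{lem:tau} with $\epsilon/5$ in place of $\epsilon$. We now make three
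$(r,\epsilon/5)$-modifications.

First, the noncritical case for $\rho$ moves the boundary into $X_{\rho>-\delta}$, if it
is not already there. Second, Lemma \ref{lem:gp} moves it into
$X_{\rho>-\delta}\setminus E$. By (b) it now lies in $X_{\tau>a}$ for some
$a\in(-\gamma,s)$. Third, by (c), the noncritical case for $\tau$ moves it into
$X_{\tau>s}\subset X_{\rho>0}$. The last modification is with respect to $\tau$, and by
(a) it is an $(r,2\epsilon/5)$-modification with respect to $\rho$. Fewer critical values
remain to be crossed, and the inductive hypothesis, applied with $\epsilon/5$, completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $M=\{\rho\le0\}$. After a small perturbation in the interior of $M$, the function
$\rho$ is Morse on $M$, with critical points on distinct levels. Replace $X$ by a thin
neighborhood $\{\rho<\epsilon\}$ of $M$, and $\rho$ by the $q$-convex exhaustion function
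$-\log(1-\rho/\epsilon)$. We are then in the setting of Section \ref{sec:top}, and we may
assume that $c_m=0$ for some $m$, so that $Y_m=X\setminus M$.

Apply Theorem \ref{th:lift} with $b=0$ to the linear balls $f_j$ with $j\le m$, and then
Lemma \ref{lem:gp} with $\Sigma=\partial M$. By Lemma \ref{lem:gen} we obtain generators
\[
        \tilde f_j\colon(\cB,\partial\B)\to(X,X\setminus M)
\]
of $H_{2p}(X,X\setminus M)$ which are holomorphic, generic, transverse to $\partial M$,
and without double points on $\partial M$. The set $V_j=\tilde f_j^{-1}(M)\subset\B$ is
compact and smoothly bounded, and $\tilde f_j$ maps the rest of $\cB$ outside $M$. Hence,
under the isomorphisms
\[
        H_{2p}(X,X\setminus M)\cong H_{2p}(X,X\setminus\mathring M)
        \cong H_{2p}(M,\partial M)\cong H^{2k}(M;\Z),
\]
the class of $\tilde f_j$ corresponds to that of
$\tilde f_j\colon(V_j,\partial V_j)\to(M,\partial M)$. The images of the finitely many
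components of the sets $V_j$ are submanifolds of the required kind, and their classes
generate $H^{2k}(M;\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Perturb $\rho$ as before, but now take $X=\mathring M$ with the exhaustion function
$-\log(-\rho)$. For large $m$ the set $Y_m\cup\partial M$ is a collar contained in $A$, so
the inclusion $(X,Y_m)\hookrightarrow(M,A)$ induces an isomorphism in homology. By Theorem
\ref{th:lift} and Lemmas \ref{lem:gp} and \ref{lem:gen}, the group $H_{2p}(X,Y_m)$ is
generated by generic holomorphic maps $(\cB,\partial\B)\to(X,Y_m)$.
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sec:open}

We keep the notation of Section \ref{sec:top}. We first turn each linear ball into a
proper one.

Fix $j\in J$ and let $r,\epsilon$ be given by Lemma \ref{lem:gen}. Start with $f^0=f_j$,
$r_1=r$ and $\epsilon_1=\epsilon/2$. For $\nu\ge1$, Theorem \ref{th:lift} and Lemma
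\ref{lem:gp} give a generic admissible $(r_\nu,\epsilon_\nu)$-modification $f^\nu$ of
$f^{\nu-1}$ with $\rho\circ f^\nu>\nu$ on $\partial\B$. Choose
$r_{\nu+1}\in(\frac{1+r_\nu}2,1)$ such that $\rho\circ f^\nu>\nu$ outside $r_{\nu+1}\B$.
Then choose $\epsilon_{\nu+1}<\epsilon_\nu/2$ so small that every holomorphic map within
$2\epsilon_{\nu+1}$ of $f^\nu$ on $r_{\nu+1}\cB$ is generic on $r_\nu\cB$. This is
possible by the Cauchy estimates, since being generic on a compact set is an open
condition in the $\mathscr C^1$ topology.

The maps $f^\nu$ converge locally uniformly to a generic holomorphic map
$\hat f_j\colon\B\to X$. It is proper because $\rho\circ\hat f_j>\nu-\epsilon$ outside
$r_{\nu+1}\B$. Its image $Z_j$ is therefore a ball of the required kind, and we regard it
as a locally finite singular cycle in $X$. The pair $\hat f_j,f_j$ satisfies
\eqref{eq:mod} on the open ball. As in Lemma \ref{lem:gen}, it follows that $\hat f_j$
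maps $(\B,\B\setminus r\B)$ to $(Y_{j-1},Y_j)$ and that its restriction to $r\cB$
generates $H_{2p}(Y_{j-1},Y_j)$. For $j\notin J$ put $Z_j=0$.

Poincar\'e duality identifies $H^{2k}(X;\Z)$ with the homology in degree $2p$ of the
complex of locally finite singular chains in $X$. Let $\Gamma_0$ be a cycle of this
complex. Suppose inductively that $\Gamma_{j-1}$ is such a cycle with all simplices in
$Y_{j-1}$. Only finitely many of them meet the compact set $X\setminus Y_j$, and they
form a relative cycle of the pair $(Y_{j-1},Y_j)$. The relative cycle obtained in the same
way from $Z_j$ generates $H_{2p}(Y_{j-1},Y_j)$. So there are an integer $n_j$ and a finite
chain $C_j$ in $Y_{j-1}$ such that all simplices of the cycle
\[
        \Gamma_j=\Gamma_{j-1}-n_jZ_j-\partial C_j
\]
lie in $Y_j$. Every compact set misses $Y_j$ for large $j$. Hence the sums
$\sum_jn_jZ_j$ and $\sum_jC_j$ are locally finite, and
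\[
        \Gamma_0=\sum_jn_jZ_j+\partial\sum_jC_j.
\]
This proves Theorem \ref{th:3}.\qed

\end{document}
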